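\documentclass[a4paper]{article}

\usepackage{amsmath, amsthm, amssymb}
\usepackage[T1]{fontenc}

\title{Real models of tame structures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand*{\intro}[1]{\textbf{#1}}
\newcommand*{\set}[1]{\{#1\}}
\newcommand*{\abs}[1]{\lvert#1\rvert}
\newcommand*{\cl}[1]{\overline{#1}}
\newcommand{\Nat}{\mathbb{N}}
\newcommand{\Real}{\mathbb{R}}
\newcommand{\Rbar}{\bar\Real}
\newcommand{\K}{\mathbb{K}}
\newcommand{\M}{\mathbb{M}}
\newcommand{\Lang}{\mathcal L}
\newcommand{\Fs}{\mathcal F_\sigma}
\newcommand{\Cfam}{\mathcal C}
\newcommand{\cont}{\mathfrak c}
\newcommand{\NTP}{\ensuremath{\mathrm{NTP}_2}}
\newcommand{\fr}{\partial}
\DeclareMathOperator{\dcl}{dcl}
\DeclareMathOperator{\stp}{st}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\interior}{int}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{thm}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
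\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{fact}[lemma]{Fact}
\newtheorem*{proviso}{Proviso}
\theoremstyle{remark}
\newtheorem*{claim*}{Claim}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{remark}[lemma]{Remark}
\newtheorem{question}[lemma]{Question}

\begin{document}
\maketitle

\begin{abstract}
We study when an Archimedean definably complete expansion of an ordered field
has an elementary extension on the real line. This is always so for \NTP{}
expansions by closed sets, and for countable \NTP{} structures in a countable
language with o-minimal or d-minimal open core. Without \NTP, the question of
Dolich, Miller, and Steinhorn, whether an Archimedean structure with o-minimal
open core has a model on the reals, is equivalent, for countable languages, to
the Continuum Hypothesis.
\end{abstract}

{\small
\tableofcontents
}

\section{Introduction}
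We will measure the distance between definable completeness and Dedekind
completeness: given a definably complete expansion $\K$ of an ordered field, we
ask whether its theory has a model on the real field. There are two known
obstructions. If $\K$ is not Archimedean, even o-minimality is not
enough~\cite{HP}. If $\K$ is Archimedean but defines the integers, it encodes
an $\omega$-model of second-order arithmetic~\cite[\S5]{FH}, whose theory need
not be the true one. We will therefore consider structures that are
Archimedean and, in some sense, tame.

Laskowski and Steinhorn proved that an Archimedean o-minimal structure has a
unique elementary extension on $\Real$~\cite{LS}, and Fornasiero extended their
theorem to d-minimal structures~\cite[\S11.1]{F}. Dolich, Miller, and Steinhorn
asked whether the theory of an Archimedean structure with o-minimal open core
has a model on~$\Real$, and whether that model is unique~\cite[\S8]{DMS}. In
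\cite[\S6.1]{F} it is shown that uniqueness can fail; existence is left open,
and the question is raised whether the structure itself extends to~$\Real$.

The answer splits along Shelah's dividing line \NTP{} (recall that all NIP
theories are \NTP):
\begin{enumerate}
\item
If the theory of $\K$ is \NTP, the extension exists. For expansions by closed
sets no further hypothesis is needed, and the extension is unique
(Thm.~\ref{thm:closed}). For structures with o-minimal or d-minimal open core,
of cardinality less than the continuum and in a countable language, there are
either one or $2^{2^{\aleph_0}}$ extensions (Thm.~\ref{thm:main}).
\item
In general, the question cannot be decided in ZFC: for countable languages, it
has a positive answer if and only if the Continuum Hypothesis holds
(Corollary~\ref{cor:CH}). Moreover, for every $n \geq 1$ there is a structure
on the real algebraic numbers, with semialgebraic open core, whose theory has a
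model on $\Real$ iff $2^{\aleph_0} \leq \aleph_n$ (Thm.~\ref{thm:Tn}).
\end{enumerate}

In the d-minimal case the cut of a real number determines its type. In the
presence of dense and co-dense sets types must be chosen, and one has to keep
out infinite elements while the set of parameters grows. The usual Omitting
Types Theorem does this over countable sets. Our main tool is an omitting types
theorem for \NTP{} theories that works, in ZFC, over every Archimedean set of
cardinality less than the continuum (Proposition~\ref{prop:omit}).

Several ingredients come from earlier work. Arrays built from the topology of
the line appear in \cite{DG, HW}. Constructibility in \NTP{} structures is
studied by And\'ujar Guerrero~\cite{AG}, to whom
Corollary~\ref{cor:constructible} should be credited; we include a proof,
because the lemma behind it is used a second time. The perfect set argument in
\S\ref{sec:omit} is in the tradition of \cite{myc, BL}; for omitting fewer than
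continuum many types in stable theories, see~\cite{new}. The examples of
\S\ref{sec:Tn} combine Kuratowski's characterization of the
alephs~\cite{kur}, used for infinitary sentences in \cite{knight, BKL}, with
generic expansions in the style of \cite{winkler, CP, KR}; their open core is
computed by a density argument, as in~\cite{BH}. Other wild theories with
o-minimal open core are constructed in~\cite{HNW}.

\section{Conventions, basic definitions, and notation}
Parameters are allowed in definitions, unless a set of parameters is specified.
$\Rbar$~is the ordered field of reals, $\cont := 2^{\aleph_0}$, and CH is the
statement $\cont = \aleph_1$. An expansion of an ordered field is
\intro{definably complete} if each of its non-empty bounded definable unary
sets has a least upper bound.

\begin{proviso}
Except in \S\ref{sec:Tn}, $\K$~is a definably complete expansion of an ordered
field, $\Lang$ is its language, $T$ is its theory, and $\M \succeq \K$ is a
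monster model.
\end{proviso}

An Archimedean field is identified with its unique copy inside~$\Real$.
A \intro{real model} of $T$ is a model whose underlying ordered field
is~$\Rbar$; a \intro{real extension} of $\K$ is a real model that is an
elementary extension of~$\K$. Since $\Rbar$ is rigid, distinct real models are
not isomorphic.

We write $\cl X$ and $\interior(X)$ for closure and interior, and
$\fr X := \cl X \setminus X$. We set $\dist(x, \emptyset) := +\infty$.
\intro{Constructible} sets are the finite Boolean combinations of closed sets.
An \intro{$\Fs$-set} is the union of a definable increasing family
$(F_t)_{t}$ of closed sets, indexed by the field. A definable set is
\intro{d-compact} if it is closed and bounded, and \intro{pseudo-finite} if it
is also discrete. The \intro{open core} of $\K$ is the structure generated by
its definable open sets. $\K$~is an \intro{expansion by closed sets} if every
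symbol of $\Lang$ outside the language of ordered rings is a predicate for a
closed set.

\begin{definition}
\begin{enumerate}
\item $T$ has \intro{d-minimal open core} if, in all its models, each
$\Fs$-subset of the line is a finite union of sets which are open or
discrete~\cite[\S13]{F}.
\item $T$ is \intro{nd-constructible} if, in all its models, each nowhere dense
definable subset of the line is constructible.
\item $T$ is \intro{$i$-minimal} if no definable subset of $\K$ (equivalently,
of~$\M$) is dense and co-dense in an interval.
\end{enumerate}
\end{definition}

\begin{definition}
$T$ is \intro{\NTP} if there is no formula $\theta(x; y)$, number $N$, and array
$(b_{j,l})_{j,l \in \Nat}$ such that any $N$ formulae
$\theta(x; b_{j,l})$ with the same $j$ and distinct $l$ are inconsistent, while
$\set{\theta(x; b_{j,h(j)}) : j \in \Nat}$ is consistent for every
$h: \Nat \to \Nat$ (see~\cite{chernikov}).
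\end{definition}
By compactness, to refute \NTP{} it suffices to find such $q \times q$ arrays
for every $q \in \Nat$, with $\theta$ and $N$ fixed.

\begin{fact}\label{fact:dc}
\begin{enumerate}
\item \cite{miller} Intervals are definably connected. The image of a d-compact
set under a continuous definable map is d-compact. A definable decreasing
family of non-empty d-compact sets has non-empty intersection.
\item \cite{hieronymi} No interval is covered by a definable increasing family
of nowhere dense sets.
\item \cite[\S4.2]{F} The distances between distinct points of a pseudo-finite
set have a positive lower bound.
\item \cite[Thm.~3.3]{F} If every closed discrete definable subset of $\K$ is
bounded, then every $\Fs$-subset of $\K$ with empty interior is pseudo-finite.
\end{enumerate}
\end{fact}

\begin{remark}\label{rem:classes}
If $\K$ has o-minimal open core, then $T$ has d-minimal open core. If $T$ has
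d-minimal open core, then it is nd-constructible.
\end{remark}
\begin{proof}
If $\K$ has o-minimal open core, it satisfies the hypothesis of
Fact~\ref{fact:dc}(4), which is a first-order scheme. In any model of~$T$,
apply that fact to $X \setminus \interior(X)$, for $X$ an $\Fs$-set. For the
second part, the closure of a nowhere dense definable set is a finite union of
discrete sets; hence so is the set itself, and discrete sets are locally closed.
\end{proof}
Notice also that a structure with o-minimal open core is automatically
definably complete.

\section{Structures with a real model}

\begin{thm}\label{thm:closed}
Let $\K$ be an Archimedean expansion by closed sets, and assume that $T$ is
\NTP. Then $\K$ has a real extension, and this is the only real model of~$T$.
\end{thm}

There is no restriction here on the cardinality of $\K$ or of~$\Lang$. In
particular, the theorem applies to the open core of every Archimedean
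definably complete \NTP{} structure.

\begin{thm}\label{thm:main}
Let $\Lang$ be countable, and $\K$ be Archimedean and of cardinality less
than~$\cont$. Assume one of the following:
\begin{enumerate}
\item[(a)] $T$ is \NTP{} and nd-constructible (for instance, it is \NTP{} and
$\K$ has o-minimal open core);
\item[(b)] $T$ has d-minimal open core, and CH holds.
\end{enumerate}
Then $\K$ has a real extension. If $T$ is $i$-minimal, this is the only real
model of~$T$; otherwise, $\K$ has exactly $2^{\cont}$ real extensions.
\end{thm}

Both theorems are proved in \S\ref{sec:proofs}. The next one, proved in
\S\ref{sec:Tn}, shows that CH cannot be omitted from~(b).

\begin{thm}\label{thm:Tn}
For every $n \geq 1$ there is a model complete theory $T_n$, in a finite
language, extending the theory of real closed ordered fields, such that:
\begin{enumerate}
\item in every model of $T_n$, all closed definable sets are semialgebraic;
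\item a real closed subfield of $\Real$ can be expanded to a model of $T_n$ iff
its cardinality is at most~$\aleph_n$;
\item if $\cont \leq \aleph_n$, every countable Archimedean model of $T_n$ has
a real extension.
\end{enumerate}
\end{thm}

\begin{corollary}\label{cor:CH}
The following are equivalent:
\begin{enumerate}
\item CH;
\item every countable Archimedean $\K$, in a countable language, whose theory
has d-minimal open core has a real extension;
\item the theory of every Archimedean $\K$ with o-minimal open core, in a
countable language, has a real model;
\item the same as (3), for structures in a finite language whose closed
definable sets are semialgebraic.
\end{enumerate}
\end{corollary}
\begin{proof}
$(1 \Rightarrow 2)$ is Thm.~\ref{thm:main}(b). For $(2 \Rightarrow 3)$, pass
to a countable elementary substructure and use Remark~\ref{rem:classes}.
$(3 \Rightarrow 4)$ is clear. For $(4 \Rightarrow 1)$, expand the real
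algebraic numbers to a model of~$T_1$. By~(4), $T_1$ has a real model, and
therefore $\cont \leq \aleph_1$.
\end{proof}

\section{Preliminaries}

\subsection{Constructible sets}
For $X \subseteq \M^n$, let $\fr^0 X := X$, $\fr^{i+1} X := \fr(\fr^i X)$, and
$Z_i(X) := \cl{\fr^i X}$. The closed sets $Z_i = Z_i(X)$ decrease with~$i$. By
induction, $\fr^i X = Z_i \cap X$ for even~$i$, and $\fr^i X = Z_i \setminus X$
for odd~$i$. Hence $Z_i \setminus Z_{i+1}$ is contained in $X$ for even~$i$,
and disjoint from $X$ for odd~$i$.

\begin{fact}[\cite{allouche, DM}]
$X$ is constructible iff $\fr^N X = \emptyset$ for some $N \in \Nat$.
\end{fact}
In that case,
\begin{equation}\label{eq:chain}
X = \bigcup_{i < N,\ i \text{ even}} \bigl( Z_i(X) \setminus Z_{i+1}(X) \bigr).
\end{equation}
Thus, an $A$-definable constructible set is a Boolean combination of
$A$-definable closed sets. It is also an $\Fs$-set, because
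$Z_i \setminus Z_{i+1}$ is the union of the closed sets
\begin{equation}\label{eq:closed}
\set{x \in Z_i : \dist(x, Z_{i+1}) \geq 1/t}, \qquad t > 0.
\end{equation}
By saturation, if all members of a definable family in $\M$ are constructible,
then a single $N$ works for all of them.

\subsection{Closed sets in \NTP{} structures}

\begin{lemma}\label{lem:chain}
Assume that $T$ is \NTP. Let $(F_b)_b$ be a definable family of closed subsets
of~$\M^n$, and $N \in \Nat$. There is no sequence $(Y_j)_{j \in \Nat}$ of
non-empty subsets of $\M^n$ with the following property: for every $j$ and
every finite $S \subseteq Y_{j+1}$ there are $b_1, \dotsc, b_N$ such that
\[
S \subseteq \bigcup_{i \leq N}
\Bigl( F_{b_i} \cap \cl{Y_j \setminus F_{b_i}} \Bigr).
\]
\end{lemma}
\begin{proof}
Assume, for contradiction, that there is one. Let $\theta(x; \bar b, u, v)$ be
the formula ``$u < \dist(x, F_{b_i}) < v$ for some $i \leq N$''. Its instances
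define open sets, and $N+1$ instances with the same $\bar b$ and pairwise
disjoint intervals $(u,v)$ are inconsistent.

Fix $q \in \Nat$. We will construct $q$ rows, each consisting of $q$ such
instances. At the same time, for $j \leq q$ and $s \in \set{1, \dotsc, q}^j$, we
will choose $x_s \in Y_{q-j}$ satisfying the $s(e)$-th instance of the $e$-th
row, for every $e \leq j$. This contradicts \NTP.

Let $x_\emptyset$ be any point of~$Y_q$. Suppose that the first $j < q$ rows
and the points $x_s$ of level $j$ have been chosen. Let $\bar b$ be given by
the hypothesis for the set of these points, and for each $s$ let $F^s$ be one
of the sets $F_{b_i}$, such that
$x_s \in F^s \cap \cl{Y_{q-j-1} \setminus F^s}$. Put $v_1 := 1$. Given
$v_l > 0$, with $l \leq q$, choose for each $s$ a point
$x_{sl} \in Y_{q-j-1} \setminus F^s$ at distance less than $v_l$ from~$x_s$,
and so close to $x_s$ that it satisfies the $j$ open conditions imposed
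on~$x_s$. Then $0 < \dist(x_{sl}, F^s) < v_l$. Let $v_{l+1} > 0$ be smaller
than all these distances. The new row consists of the formulae
$\theta(x; \bar b, v_{l+1}, v_l)$, for $l = 1, \dotsc, q$.
\end{proof}

\begin{corollary}[cf.~\cite{AG}]\label{cor:constructible}
If $T$ is \NTP, every $\Fs$-subset of $\M^n$ is constructible. If moreover $\K$
is an expansion by closed sets, every definable subset of $\M^n$ is
constructible.
\end{corollary}
\begin{proof}
Let $X = \bigcup_t F_t$ be an $\Fs$-set. If it is not constructible, all the
sets $Y_j := \fr^{2j} X \subseteq X$ are non-empty. A finite
$S \subseteq Y_{j+1}$ is contained in some~$F_t$. It is also contained in the
closure of $\fr^{2j+1} X$, and
\[
\fr^{2j+1} X = \cl{Y_j} \setminus X \subseteq \cl{Y_j} \setminus F_t
\subseteq \cl{Y_j \setminus F_t}.
\]
This contradicts Lemma~\ref{lem:chain}, with $N = 1$.

The second part follows by induction on formulae. A definable constructible set
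is an $\Fs$-set; its projections are $\Fs$-sets by Fact~\ref{fact:dc}(1), and
hence they are constructible.
\end{proof}

\begin{lemma}\label{lem:baire}
Assume that $T$ is \NTP{} or has d-minimal open core. Let $(X_t)_{t \in \M}$ be
a definable increasing family of nowhere dense subsets of~$\M$. Then
$\bigcup_t X_t$ is nowhere dense.
\end{lemma}
\begin{proof}
The $\Fs$-set $\bigcup_t \cl{X_t}$ has empty interior by
Fact~\ref{fact:dc}(2). Under either hypothesis it is constructible, and
therefore it is nowhere dense.
\end{proof}

\subsection{Archimedean sets}
An element of $\M$ is \intro{finite} if its absolute value is bounded by a
natural number; $\stp$ denotes the standard part map.

\begin{definition}
$A \subset \M$ is \intro{Archimedean} if all elements of $\dcl(A)$ are finite.
In that case $\stp$ embeds the field $\dcl(A)$ in~$\Real$, and we call its
image~$\Real_A$. A type $p \in S_1(A)$ is \intro{Archimedean} if
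$A \cup \set a$ is Archimedean for $a$ realizing~$p$.
\end{definition}
The union of a chain of Archimedean sets is Archimedean. We identify a type
with the family of definable sets that belong to it. Thus $p$ is Archimedean
iff, for every $A$-definable $g: \M \to \M$, there is $k \in \Nat$ such that
$\set{\abs g \leq k} \in p$.

\begin{remark}\label{rem:arch}
Let $A$ be Archimedean and $X \subseteq \M$ be $A$-definable.
\begin{enumerate}
\item If $X$ is non-empty, it has a finite element.
\item If no natural number is an upper bound for $X$, then $X$ is unbounded
above in~$\M$.
\item If $X$ is pseudo-finite, then it is a finite subset of $\dcl(A)$.
\end{enumerate}
\end{remark}
\begin{proof}
Infima and suprema of $A$-definable sets are either $\pm\infty$ or elements of
$\dcl(A)$, and $\dcl(A)$ has no infinite or non-zero infinitesimal elements.
For~(3), use Fact~\ref{fact:dc}(3).
\end{proof}

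\section{Archimedean types}
\begin{proviso}
In this section, $A \subset \M$ is Archimedean.
\end{proviso}

\subsection{Omitting infinite elements}\label{sec:omit}

\begin{definition}
Let $\Sigma$ be a non-empty closed subset of $S_1(A)$. An $A$-definable subset
of $\M$ is \intro{large} (for~$\Sigma$) if it belongs to some type in~$\Sigma$.
$\Sigma$~is \intro{admissible} if, for every large $X$ and every $A$-definable
$g: \M \to \M$, there is $k \in \Nat$ such that
$X \cap \set{\abs g \leq k}$ is large.
\end{definition}
By Remark~\ref{rem:arch}(1), $S_1(A)$ itself is admissible. A singleton
$\set p$ is admissible iff $p$ is Archimedean.

\begin{proposition}\label{prop:omit}
Let $\Lang$ be countable, $\Sigma$ be admissible, and $X$ be large. Assume that
either $A$ is countable, or $T$ is \NTP{} and $\abs A < \cont$. Then $X$ belongs
to an Archimedean type in~$\Sigma$.
\end{proposition}
\begin{proof}
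If $A$ is countable, list the $A$-definable functions as $g_0, g_1, \dotsc$,
choose large sets $X \supseteq X_0 \supseteq X_1 \supseteq \dots$ with
$\abs{g_i}$ bounded by a natural number on~$X_i$, and use the compactness
of~$\Sigma$.

Assume now that $T$ is \NTP{} and $\abs A < \cont$. Each $A$-definable function
$\M \to \M$ has the form $G_m := G(\cdot, m)$, for an $\emptyset$-definable
total function $G$ and a tuple $m$ from~$A$. Say that $G_m$ \emph{escapes} on
$Y$ if $Y \cap \set{\abs{G_m} > k}$ is large for every $k \in \Nat$.

\begin{claim*}
For each $G$ there is $n_G \in \Nat$ such that any $n_G$ large sets have large
subsets $Y_1, \dotsc, Y_{n_G}$, respectively, with the property that no $G_m$
escapes on all of the~$Y_i$.
\end{claim*}
Let $\theta(x; y, u, v)$ be the formula $u < \abs{G(x,y)} \leq v$. By \NTP,
there is $q$ for which $\theta$ has no $q \times q$ array with pairwise
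inconsistent entries in each row and consistent paths. Let $n_G := q^q$, and
index the given large sets as~$Y_h$, for
$h: \set{1, \dotsc, q} \to \set{1, \dotsc, q}$.

Suppose that the claim fails for them. We shrink the sets $Y_h$ in $q$ rounds,
keeping them large. In round~$j$, the failure of the claim provides $m_j$ such
that $G_{m_j}$ escapes on all the current~$Y_h$. Choose natural numbers
$0 = k_{j,0} < k_{j,1} < \dots < k_{j,q}$ as follows. Given $k_{j,l-1}$, each of
the sets $Y_h \cap \set{\abs{G_{m_j}} > k_{j,l-1}}$ is large. By admissibility,
there is $k_{j,l}$ such that
\[
Y_h \cap \set{k_{j,l-1} < \abs{G_{m_j}} \leq k_{j,l}}
\]
is large for all~$h$. At the end of the round, replace $Y_h$ by this set, with
$l = h(j)$. After $q$ rounds, every point of $Y_h$ satisfies
$\theta(x; m_j, k_{j,h(j)-1}, k_{j,h(j)})$ for all~$j$. This contradicts the
choice of~$q$, and proves the claim.

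List the functions $G$ as $G^1, G^2, \dotsc$ We construct large sets $X_s$, for
$s \in 2^{<\omega}$, with $X_\emptyset = X$ and $X_{s0}, X_{s1} \subseteq X_s$,
such that:
\begin{itemize}
\item[$(*)$] if $G$ is among $G^1, \dotsc, G^l$, then no $G_m$ escapes on $X_s$
for $n_G$ distinct $s \in 2^l$.
\end{itemize}
To define the level~$l$, start from $X_{s0} = X_{s1} = X_s$, and apply the
claim once for each of the finitely many choices of $G$ and of $n_G$ nodes.
The conclusion of the claim is preserved by further shrinking, so $(*)$ holds.

For $\eta \in 2^\omega$, choose $p_\eta \in \Sigma$ containing
$X_{\eta \restriction l}$ for every~$l$. Fix $G$ and~$m$, and call $\eta$
\emph{bad} if $\set{\abs{G_m} > k} \in p_\eta$ for every $k \in \Nat$. If $\eta$
is bad, $G_m$ escapes on every $X_{\eta \restriction l}$. By $(*)$, for $l$
sufficiently big, there are fewer than $n_G$ bad~$\eta$. There are fewer than
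$\cont$ pairs $(G, m)$, so some $\eta$ is not bad for any of them. Then
$p_\eta$ is Archimedean.
\end{proof}

\subsection{The types of a real number}
Fix $r \in \Real \setminus \Real_A$. An \intro{$r$-interval} is an interval
$[a,b]$ of $\M$ with $a$ and $b$ rational and $a < r < b$. Let $\Cfam_r$ be the
family of $A$-definable closed subsets of $\M$ that meet every $r$-interval,
and
\[
\Sigma_r := \set{p \in S_1(A) : \Cfam_r \subseteq p}.
\]

\begin{lemma}\label{lem:filter}
$\Cfam_r$ is closed under finite intersections, and hence $\Sigma_r$ is
non-empty. If $p \in \Sigma_r$, its realizations have standard part~$r$, and
the closed sets in $p$ are exactly those in~$\Cfam_r$.
\end{lemma}
\begin{proof}
Let $C, C' \in \Cfam_r$ and $I$ be an $r$-interval. The distance between
$C \cap I$ and $C' \cap I$ lies in $\dcl(A)$ and is smaller than every positive
rational, so it is~$0$. Both sets are d-compact, and therefore they meet. The
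rest follows, because all $r$-intervals belong to~$\Cfam_r$, while an
$A$-definable closed set outside $\Cfam_r$ is disjoint from one of them.
\end{proof}

\begin{proposition}\label{prop:real}
Assume that either $T$ has d-minimal open core, or $T$ is \NTP{} and
nd-constructible. Then $\Sigma_r$ is admissible. If moreover $\Cfam_r$ contains
no nowhere dense set, then an $A$-definable set is large iff it is dense in
some $r$-interval.
\end{proposition}
\begin{proof}
\emph{Case 1: $\Cfam_r$ contains no nowhere dense set.}
If $C \in \Cfam_r$, the boundary of $C$ is closed and nowhere dense, so it
misses some $r$-interval~$I$. Since $I$ is definably connected and meets~$C$,
we have $I \subseteq C$. Thus every member of $\Cfam_r$ contains an
$r$-interval. If $X$ is large, then $\cl X \in \Cfam_r$, so $X$ is dense in an
$r$-interval. Conversely, such an $X$ meets every member of~$\Cfam_r$, and hence
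it is large.

Let $X$ be dense in the $r$-interval~$I$, and $g$ be $A$-definable. Define
\[
V_t := \interior\bigl(\cl{X \cap \set{\abs g \leq t}}\bigr), \qquad
V := \bigcup_{t \in \M} V_t.
\]
By Lemma~\ref{lem:baire}, applied inside each subinterval of~$I$, the open set
$V$ is dense in~$I$. So $I \setminus V$ is closed and nowhere dense, and
therefore $V$ contains an $r$-interval~$J$. By Fact~\ref{fact:dc}(1),
$J \subseteq V_t$ for some~$t$, and by Remark~\ref{rem:arch}(1) we can take
$t \in \Nat$. Then $X \cap \set{\abs g \leq t}$ is large.

\emph{Case 2: $\Cfam_r$ contains a nowhere dense set~$W$.}
This cannot happen if $T$ has d-minimal open core. Indeed, closed nowhere dense
definable sets then have finite Cantor--Bendixson rank, and we can choose $W$
of least rank. The set of its accumulation points is not in~$\Cfam_r$, so it
misses an $r$-interval~$I$. Then $W \cap I$ is pseudo-finite, and hence it is a
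finite subset of $\dcl(A)$. Since $r \notin \Real_A$, this contradicts
$W \in \Cfam_r$.

Hence $T$ is \NTP{} and nd-constructible. Every $A$-definable subset of $W$ is
a Boolean combination of $A$-definable closed sets, so, by
Lemma~\ref{lem:filter}, $\Sigma_r$ consists of a single type~$p$. Assume, for
contradiction, that for some $A$-definable $g$ we have
$\set{\abs g > k} \in p$ for all $k \in \Nat$. For $C \in \Cfam_r$, define
\[
C^* := \bigcap_{t \in \M} \cl{C \cap \set{\abs g > t}} \subseteq C.
\]
If $I$ is an $r$-interval, then $C \cap I \in p$; so, by
Remark~\ref{rem:arch}(2), $\abs g$ is unbounded on $C \cap I$. By
Fact~\ref{fact:dc}(1), $C^*$ meets~$I$. Therefore $C^* \in \Cfam_r$, and the
sets $Y_0 := W$, $Y_{j+1} := Y_j^*$ are all non-empty.

The sets $X_t := W \cap \set{\abs g \leq t}$, for $t \in \M$, are nowhere
dense, hence constructible. Choose $N$ such that $\fr^N X_t = \emptyset$ for
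all~$t$, and consider the definable family of the closed sets $Z_i(X_t)$, for
$t \in \M$ and $i < N$. Let $S \subseteq Y_{j+1}$ be finite, and choose $t$
with $S \subseteq X_t$. Let $x \in S$. By~\eqref{eq:chain},
$x \in Z_i(X_t) \setminus Z_{i+1}(X_t)$ for some even $i < N$; thus all points
of $Z_i(X_t)$ sufficiently near $x$ are in~$X_t$. However, $x \in Y_j^*$ is in
the closure of $Y_j \setminus X_t$. It follows that
\[
x \in Z_i(X_t) \cap \cl{Y_j \setminus Z_i(X_t)},
\]
contradicting Lemma~\ref{lem:chain}. Hence $p$ is Archimedean.
\end{proof}

\section{Proof of Thms.~\ref{thm:closed} and~\ref{thm:main}}\label{sec:proofs}

\begin{lemma}\label{lem:unique}
If $T$ is $i$-minimal and nd-constructible, it has at most one real model.
\end{lemma}
\begin{proof}
In any model, if $X$ is a definable subset of the line, then
$X \setminus \interior(X)$ is nowhere dense, and so $X$ is constructible. Given
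two real models, we show by induction on the length that every tuple of reals
has the same type in both. Assume that this holds for~$\bar r$, and let
$s \in \Real$. The set defined by a formula $\phi(x, \bar r)$ is given
by~\eqref{eq:chain}, with the same $N$ and the same formulae for the $Z_i$ in
both models. The number $s$ belongs to the closed set $Z_i$ iff $Z_i$ meets
every rational interval around~$s$. This depends only on $s$ and on the type
of~$\bar r$.
\end{proof}

\begin{proof}[Proof of Thm.~\ref{thm:closed}]
By Corollary~\ref{cor:constructible}, all definable sets are constructible.
Hence $T$ is $i$-minimal and nd-constructible, and uniqueness follows from
Lemma~\ref{lem:unique}.

Let $A \supseteq \K$ be a maximal Archimedean subset of~$\M$; then
$A = \dcl(A)$ and $\abs A \leq \cont$. Suppose that there is
$r \in \Real \setminus \Real_A$. By Lemma~\ref{lem:filter}, $\Sigma_r$ is a
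singleton; by Proposition~\ref{prop:real}, its element is Archimedean. This
contradicts maximality, so $\Real_A = \Real$.

It remains to show that $A \preceq \M$. By~\eqref{eq:chain} and
Remark~\ref{rem:arch}(1), a non-empty $A$-definable $X \subseteq \M$ contains a
non-empty closed set of the form~\eqref{eq:closed}, with $t \in \Nat$. The
greatest among the points of least absolute value of that set is in
$\dcl(A) = A$. Thus the Tarski--Vaught test is satisfied, and $\stp$ carries
$A$ to a real extension of~$\K$.
\end{proof}

\begin{proof}[Proof of Thm.~\ref{thm:main}]
Under either hypothesis, Propositions~\ref{prop:omit} and~\ref{prop:real} apply
to every Archimedean $A$ with $\abs A < \cont$. Using $\Sigma = S_1(A)$ and
$\Sigma = \Sigma_r$ respectively, we obtain:
\begin{enumerate}
\item[(i)] every non-empty $A$-definable subset of $\M$ has an element $a$ such
that $A \cup \set a$ is Archimedean;
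\item[(ii)] if $r \in \Real \setminus \Real_A$, every set that is large for
$\Sigma_r$ has an element $a$ such that $A \cup \set a$ is Archimedean and
$\stp(a) = r$.
\end{enumerate}
Iterating~(i), in $\omega$ rounds of $\abs A + \aleph_0$ steps, we see that $A$
is contained in an Archimedean elementary substructure of~$\M$ of cardinality
$\abs A + \aleph_0$.

Enumerate $\Real$ as $(r_\alpha)_{\alpha < \cont}$. By the above and~(ii), there
is a continuous chain $(A_\alpha)_{\alpha < \cont}$ of Archimedean elementary
substructures of~$\M$, with $A_0 = \K$,
$\abs{A_\alpha} \leq \abs \K + \abs \alpha$, and
$r_\alpha \in \Real_{A_{\alpha+1}}$. The map $\stp$ carries its union to a real
extension of~$\K$.

If $T$ is $i$-minimal, uniqueness follows from Lemma~\ref{lem:unique} and
Remark~\ref{rem:classes}. Otherwise, let $X$ be $\K$-definable, dense and
co-dense in an open interval $I$ with rational end-points.

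\begin{claim*}
For every Archimedean $A \supseteq \K$ with $\abs A < \cont$ there is
$r \in \Real \setminus \Real_A$ such that both $X$ and its complement are large
for~$\Sigma_r$.
\end{claim*}
Let $\Sigma$ be the closed set of the types over $A$ that contain no nowhere
dense set. A set is large for $\Sigma$ iff it is somewhere dense, so $\Sigma$ is
admissible by Lemma~\ref{lem:baire} and Remark~\ref{rem:arch}(1). By
Proposition~\ref{prop:omit}, there is $a \in I$ realizing an Archimedean type
in~$\Sigma$; let $r := \stp(a)$. The distance of $a$ from each non-empty closed
nowhere dense $A$-definable set is a positive element of
$\dcl(A \cup \set a)$, and hence it is not infinitesimal. Therefore
$r \notin \Real_A$, $\Cfam_r$ contains no nowhere dense set, and $I$ contains
an $r$-interval. The claim follows from Proposition~\ref{prop:real}.

Given $\chi: \cont \to \set{0,1}$, modify the construction as follows. At the
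start of step~$\alpha$, take $r$ as in the claim for~$A_\alpha$, and add
by~(ii) an element with standard part~$r$, inside $X$ if $\chi(\alpha) = 1$ and
outside $X$ otherwise. Make all other choices according to fixed
well-orderings. If $\chi$ and $\chi'$ first differ at~$\alpha$, they produce
the same $A_\alpha$ and the same~$r$, and the two real extensions disagree on
whether $r \in X$. So there are at least $2^{\cont}$ real extensions, and there
cannot be more, because $\Lang$ is countable.
\end{proof}

\begin{remark}
The construction can start from $A = \emptyset$. Hence, if $\Lang$ is countable
and (a) or (b) holds, then $T$ has a real model iff every $\emptyset$-definable
element is finite.
\end{remark}

\section{O-minimal open core without real models}\label{sec:Tn}
In this section we prove Thm.~\ref{thm:Tn}. Fix $n \geq 1$, and add to the
language of ordered rings two function symbols $f$ and~$d$, of arity $n+1$.
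A tuple $w = (w_0, \dotsc, w_n)$ is \intro{injective} if its entries are
distinct; $\hat w_i$ is the $n$-tuple obtained by deleting~$w_i$.

\subsection{The theory}

\begin{definition}
$U_n$ is the theory of real closed ordered fields, together with the following
axiom for each $k \in \Nat$ (including $k = 0$):
\begin{itemize}
\item[$(A_k)$] if $w$ is injective and $d(w) \leq k$, then
$f(j, \hat w_i) = w_i$ for some $i \leq n$ and some integer $j$ with
$1 \leq j \leq k$.
\end{itemize}
\end{definition}
Notice that the axioms say nothing about $w$ when $d(w)$ is positive and
infinite.

Let $F$ be a real closed field and $l \geq 1$. A semialgebraic
$V \subseteq F^l$ is \intro{wide} if, in some real closed extension, it has a
point with no coordinate in~$F$. In a semialgebraic family, the parameters of
the wide members form a semialgebraic set~\cite[Lemma~2.3]{CP}.

\begin{lemma}\label{lem:arc}
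A wide set $V$ contains a semialgebraic arc on which every coordinate is
strictly monotone.
\end{lemma}
\begin{proof}
Let $c$ be a point of $V$, in some extension, with no coordinate in~$F$. Choose
a $C^1$ cell over $F$ of least dimension that contains $c$ and is contained
in~$V$. Parametrize it by a semialgebraic $C^1$ map $\gamma$ on an open set,
and write $c = \gamma(u)$. By minimality, every semialgebraic set over $F$
containing $u$ is a neighbourhood of~$u$. If $\nabla\gamma_i(u) = 0$, then $u$
is in the interior of the zero set of $\nabla\gamma_i$. There $\gamma_i$ takes
finitely many values, all in~$F$, contradicting $c_i \notin F$. Hence all the
gradients are non-zero at~$u$, and therefore at some point over~$F$. Restrict
$\gamma$ to a short segment through that point, in a direction orthogonal to
none of the gradients.
\end{proof}

\begin{definition}
A \intro{pattern} over $F$, in the variables $y_1, \dotsc, y_l$, consists of a
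wide set $V \subseteq F^l$ and a finite set $P$ of equations of the form
$f(w) = w'$ or $d(w) = w'$, where $w'$ and the entries of $w$ are variables or
elements of~$F$, such that:
\begin{enumerate}
\item every left-hand side contains a variable, and no two equations have the
same left-hand side;
\item on $V$, the $y_i$ are different from each other and from the elements of
$F$ occurring in~$P$;
\item if $d(w) = w'$ is in $P$ and $w$ is injective, then $P$ contains an
equation $f(j, \hat w_i) = w_i$, where $j$ is a positive integer and
$w' > j - 1$ everywhere on~$V$.
\end{enumerate}
$T_n$ is $U_n$ together with the statement that, for every pattern, the
equations $P$ have a solution in~$V$.
\end{definition}
The last statement is a first-order scheme. Indeed, fix the shape of~$P$, the
integers $j$ used in~(3), and a semialgebraic family containing~$V$; then being
a pattern is a semialgebraic condition on the remaining parameters. Notice that
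the notion of pattern depends only on the ordered field~$F$.

\subsection{The open core}

\begin{lemma}\label{lem:ec}
Every model $M$ of $T_n$ is existentially closed in every extension
$E \models U_n$.
\end{lemma}
\begin{proof}
Let $\phi$ be an existential sentence over $M$ that is true in~$E$. Name the
witnesses and the values of all the terms in~$\phi$. We obtain a tuple $c$ of
distinct elements of $E \setminus M$, a semialgebraic condition over $M$
satisfied by~$c$, and finitely many equations $f(w) = w'$, $d(w) = w'$ among
elements of $M \cup c$, true in~$E$, such that any solution of this system
implies~$\phi$. We can assume that $c$ is non-empty. If all entries of $w$ are
in~$M$, then so is $w'$, and the equation holds in~$M$; discard it.

Consider the remaining equations $d(w) = w'$ with $w$ injective. Suppose first
that $w' \leq k$ for some $k \in \Nat$, and take $k$ least. By $(A_k)$, an
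equation $f(j, \hat w_i) = w_i$ holds in~$E$, with $1 \leq j \leq k$; so
$w' > j - 1$. The tuple $\hat w_i$ is not in~$M$, since otherwise all of $w$
would be. Add this equation to the system.

Next, treat one at a time the equations where $w'$ is positive and infinite.
Since $n \geq 1$, there is $i$ such that $\hat w_i$ is not in~$M$. Choose a
positive integer $j$ that does not yet occur in the system, and add the
equation $f(j, \hat w_i) = w_i$. It may be false in~$E$, but its left-hand side
is new, and again $w' > j - 1$.

Replace $c$ by variables. Let $V$ be defined by the original semialgebraic
condition, the inequalities $w' > j - 1$, and the inequations in~(2). It is
wide, because it contains~$c$. We have obtained a pattern, and its solution in
$M$ shows that $M \models \phi$.
\end{proof}

Below, ``small'' means of cardinality less than the degree of saturation of the
ambient model. A real closed substructure of a model of $U_n$ is a model
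of~$U_n$.

\begin{lemma}\label{lem:embed}
Let $M \models T_n$ be sufficiently saturated, $A \subseteq M$ be a small real
closed substructure, and $B \supseteq A$ be a small model of~$U_n$. Let
$\iota: B \to M$ be an embedding of ordered fields over~$A$, $b$ be a finite
tuple from~$B$, and $O$ be an open box around $\iota(b)$. Then some embedding
of $B$ in $M$ over~$A$, preserving also $f$ and~$d$, sends $b$ into~$O$.
\end{lemma}
\begin{proof}
Let $(\beta_i)_i$ be a transcendence basis of $B$ over~$A$. Take a
non-Archimedean real closed field $E \supseteq M$ with elements
$\varepsilon_i$ that are algebraically independent over $M$ and infinitesimal
with respect to~$M$. Every semialgebraic set over $A$ containing a finite tuple
of the $\beta_i$ is a neighbourhood of it, and every semialgebraic function
over $A$ defined at that tuple is continuous near it. Hence
$\beta_i \mapsto \iota(\beta_i) + \varepsilon_i$ extends to an embedding of
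ordered fields $\iota': B \to E$ over~$A$, which differs from $\iota$ by
infinitesimals with respect to~$M$. So $\iota'(b)$ lies in~$O$. By algebraic
independence, $\iota'(B) \cap M = A$.

Define $f$ and $d$ on $M^{n+1}$ as in~$M$, and on $\iota'(B)^{n+1}$ by
transport from~$B$; the two definitions agree on~$A^{n+1}$. On all other
tuples, let $f$ be $0$ and $d$ be a positive infinite element. Then
$E \models U_n$. The conclusion follows from Lemma~\ref{lem:ec} and saturation.
\end{proof}

\begin{corollary}\label{cor:core}
$T_n$ is model complete, and in its models all closed definable sets are
semialgebraic.
\end{corollary}
\begin{proof}
In Lemma~\ref{lem:embed}, an embedding $\iota$ always exists, by saturation.
Hence the isomorphisms between small real closed substructures of sufficiently
saturated models of $T_n$ form a back-and-forth system. Therefore they are
elementary; in particular, $T_n$ is model complete.

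Let $A \models T_n$, $M \succeq A$ be sufficiently saturated, and
$X \subseteq M^l$ be closed and $A$-definable. Let $b \in X$, and $b' \in M^l$
have the same type as $b$ over $A$ in the language of ordered fields. Choose a
small real closed substructure $B$ containing $A$ and~$b$, and an embedding of
ordered fields $\iota: B \to M$ over $A$ with $\iota(b) = b'$. The embeddings
given by Lemma~\ref{lem:embed} are elementary, so they send $b$ into~$X$. Thus
every box around $b'$ meets~$X$, and $b' \in X$. Hence membership in $X$
depends only on the semialgebraic type over~$A$. By compactness, $X$ is
semialgebraic over~$A$.
\end{proof}

\subsection{Archimedean models}
The next lemma is a classical variant of Kuratowski's theorem~\cite{kur}; we
recall the proof.

\begin{lemma}\label{lem:kur}
Let $m \in \Nat$. A set $S$ has cardinality at most $\aleph_m$ iff there is a
map $\Phi$, from the $m$-element subsets of $S$ to the countable subsets
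of~$S$, such that every $(m+1)$-element set $s \subseteq S$ has an element $x$
with $x \in \Phi(s \setminus \set x)$.
\end{lemma}
\begin{proof}
$(\Rightarrow)$. For $m = 0$, let $\Phi(\emptyset) := S$. For $m > 0$,
well-order $S$ in type at most~$\omega_m$. By induction, the set of
predecessors of each $y$ carries such a map $\Phi_y$ for $m - 1$. Define
$\Phi(s) := \Phi_y(s \setminus \set y)$, where $y := \max s$.

$(\Leftarrow)$. Assume, for contradiction, that $\abs S > \aleph_m$. Choose
$\emptyset = S_{-1} \subset S_0 \subset \dots \subset S_m \subseteq S$ with
$\abs{S_i} = \aleph_{i+1}$ for $i \geq 0$. For $i = m, \dotsc, 0$, choose
$x_i \in S_i \setminus S_{i-1}$ outside all the sets $\Phi(s)$ with
$s \subseteq S_{i-1} \cup \set{x_{i+1}, \dotsc, x_m}$. This is possible, because
at most $\aleph_i$ points are excluded. Then $\set{x_0, \dotsc, x_m}$ violates
the hypothesis.
\end{proof}

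\begin{lemma}\label{lem:build}
Let $F \subseteq \Real$ be real closed, with $\kappa := \abs F \leq \aleph_n$.
Let $F_0$ be either empty or, if $\kappa$ is uncountable, a countable model of
$U_n$ on a subfield of~$F$. Then $F$ can be expanded to a model of $T_n$
extending~$F_0$.
\end{lemma}
\begin{proof}
List the patterns over $F$ as $(P_\alpha, V_\alpha)_{\alpha < \kappa}$. At
stage~$\alpha$, choose $c_\alpha \in V_\alpha$ whose coordinates are not
integers, are not in~$F_0$, and do not occur in any $P_\beta$ or $c_\beta$ with
$\beta < \alpha$. Such a point exists by Lemma~\ref{lem:arc}. Indeed, on a
bounded piece of the arc only finitely many points have an integer coordinate,
and the other requirements exclude fewer than $\kappa$ of its $\kappa$ points.
Declare that the equations $P_\alpha$ hold at~$c_\alpha$.

Every tuple on which $f$ or $d$ is defined at stage $\alpha$ contains a
coordinate of~$c_\alpha$. Together with conditions (1) and~(2), this shows that
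the declarations are compatible with each other and with~$F_0$. By (2) and~(3),
the axioms $(A_k)$ hold for every tuple on which $d$ has been defined so far.

Let $x \in F^n \setminus F_0^n$. If $j$ is an integer and $f(j, x)$ was defined
at stage~$\alpha$, then some entry of $x$ is a coordinate of~$c_\alpha$. This
happens for at most $n$ stages, so $f(j, x)$ is still undefined for all but
finitely many positive integers~$j$. Take $\Phi$ as in Lemma~\ref{lem:kur}, for
$S = F$ and $m = n$. For each such $x$ with distinct entries, use the remaining
$j$ to make $f(j, x)$ assume every value in the countable set
$\Phi(\set{x_1, \dotsc, x_n}) \cup F_0$.

Let $w$ be an injective tuple on which $d$ is still undefined; it is not
in~$F_0^{n+1}$. If some $w_i$ is in~$F_0$, then $\hat w_i \notin F_0^n$. If no
entry is in~$F_0$, choose $i$ such that $w_i$ is in the image under $\Phi$ of
the other entries. In both cases $f(j, \hat w_i) = w_i$ for some positive
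integer~$j$; set $d(w) := j$. Finally, set all the remaining values of $f$ and
$d$ equal to~$0$. The resulting structure satisfies $U_n$ and solves every
pattern.
\end{proof}

\begin{proof}[Proof of Thm.~\ref{thm:Tn}]
Model completeness and (1) are Corollary~\ref{cor:core}. The ``if'' direction
of (2) is Lemma~\ref{lem:build}, with $F_0 = \emptyset$. Conversely, let $F$ be
an Archimedean model of~$T_n$. For an $n$-element set $s \subseteq F$, let
$\Phi(s)$ be the set of all $f(j, x)$, where $j$ is a positive integer and $x$
enumerates~$s$. Every value of $d$ is bounded by a natural number, so the
axioms $(A_k)$ imply that $\Phi$ is as in Lemma~\ref{lem:kur}. Hence
$\abs F \leq \aleph_n$. For~(3), apply Lemma~\ref{lem:build} with $F = \Real$
and $F_0$ the given model; the extension is elementary by model completeness.
\end{proof}

\section{Open questions}
Our results leave two natural cases undecided. The first concerns the only step
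where nd-constructibility is used for existence, namely Case~2 of
Proposition~\ref{prop:real}.

\begin{question}
Does every countable Archimedean definably complete \NTP{} structure, in a
countable language, have a real extension?
\end{question}

The second concerns non-Archimedean fields. For d-minimal $\K$, the Cauchy
completion of $\K$ always carries an elementary extension~\cite[\S11.1]{F}.

\begin{question}
Let $\K$ and $\Lang$ be countable, and $T$ be \NTP{} with d-minimal open core.
Does the Cauchy completion of $\K$ carry an elementary extension of~$\K$?
\end{question}

\end{document}
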